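\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\bH}{\mathbf H}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\title[Rank Thresholds]{Rank Thresholds for the Growth Rates of Dense Representable Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Nelson determined, for all sufficiently large ranks, the growth rate function of each proper minor-closed class of $\GF(q^2)$-representable matroids that contains the $\GF(q)$-representable matroids. We show that his formula holds from a rank that is linear in the rank of an excluded minor, uniformly in $q$, and we find the best coefficient for every $q$. For the class with no $\PG(k+1,q^2)$-minor, the threshold is $k+\log_q(k+2)$, up to an absolute additive constant. We also obtain exact growth rate functions, with sharp thresholds, over fields of nonsquare order.
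\end{abstract}
\maketitle

\section{Introduction}

For a class $\cM$ of matroids, let $h_{\cM}(n)$ be the largest size of a simple matroid in $\cM$ of rank at most $n$; this is the \emph{growth rate function} of $\cM$. For a prime power $q$ and $0\le k\le n$, let $\PG^{(k)}(n-1,q)$ be the restriction of $\PG(n-1,q^2)$ to the points spanned by vectors in $\GF(q^2)^k\oplus\GF(q)^{n-k}$. Its size is
\[g_{q,k}(n)=\frac{q^{n+k}-1}{q-1}-q\,\frac{q^{2k}-1}{q^2-1}.\]
Nelson \cite[Theorems 1.1 and 1.2]{N} proved that each class $\cM$ as in the next theorem satisfies $h_{\cM}(n)=g_{q,k}(n)$ for all sufficiently large $n$. We show how large $n$ has to be.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $\cM$ be a proper minor-closed class of $\GF(q^2)$-representable matroids that contains every simple $\GF(q)$-representable matroid. Let $k$ be the largest integer such that $\PG^{(k)}(n-1,q)\in\cM$ for all $n>k$, and let $m\ge k+2$ satisfy $\PG^{(k+1)}(m-1,q)\notin\cM$. If
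\[n\ge 4m-3k+\log_q m+C,\]
then $h_{\cM}(n)=g_{q,k}(n)$, and this value is attained only by $\PG^{(k)}(n-1,q)$.
\end{theorem}

The coefficient $4$ is best possible whenever $q$ is a cube. In general, the best coefficient depends on the subfields of $\GF(q^2)$. Let $q^{\sigma_q}$ be the largest order less than $q$ of such a subfield, with $\sigma_q=0$ if $q$ is prime; thus $0\le\sigma_q\le\frac23$. For $m\ge k+2$, let $n_0(q,k,m)$ be the least $n_0\ge k$ such that the class of $\GF(q^2)$-representable matroids with no $\PG^{(k+1)}(m-1,q)$-minor has growth rate function at most $g_{q,k}(n)$ for all $n\ge n_0$. By \cite[Corollary 4.3 and Lemma 4.4]{N}, this class contains every $\PG^{(k)}(n-1,q)$, so it is itself an instance of Theorem~\ref{main}.

\begin{theorem}\label{sharp}
For each $\sigma\in(0,1)$ there is a constant $C_\sigma$ such that, if $\sigma_q\le\sigma$, then
\[n_0(q,k,m)\le m+\frac{m-k}{1-\sigma}+\log_q m+C_\sigma.\]
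There is also an absolute constant $C$ such that, for every $q$,
\[n_0(q,k,m)\ge m+\max\left(\frac{m-k}{1-\sigma_q},\ m-k+\log_q m\right)-C.\]
\end{theorem}

Since $\PG^{(k+1)}(k+1,q)=\PG(k+1,q^2)$, the case $m=k+2$ determines the threshold in \cite[Theorem 1.5]{N} up to an absolute constant.

\begin{corollary}\label{pgcor}
There is an absolute constant $C$ such that, for all $q$ and $k\ge0$, every simple $\GF(q^2)$-representable matroid of rank $n\ge k+\log_q(k+2)+C$ with no $\PG(k+1,q^2)$-minor has at most $g_{q,k}(n)$ points. Moreover,
\[\left|n_0(q,k,k+2)-k-\log_q(k+2)\right|\le C.\]
\end{corollary}

The upper bounds come from Theorem~\ref{tech}, which applies to every finite field of non-prime order. For fields of nonsquare order it has the following consequence.

\begin{theorem}\label{odd}
For each odd prime $t$ there is a constant $C_t$ with the following property. Suppose that $\GF(q)$ is the largest proper subfield of $\GF(q^t)$, and that $t=3$ or $q\ge t$. Let $m\ge2$, let $s=(t-1)(m-1)-1$, and let $\cM$ be the class of $\GF(q^t)$-representable matroids with no $\PG(m-1,q^t)$-minor. Then
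\[h_{\cM}(n)=\frac{q^{n+s}-1}{q-1}\qquad\text{for all } n\ge\frac{2s}{t-2}+C_t.\]
If $m\ge C_t$, this formula fails for the largest integer $n<\frac{2s}{t-2}$.
\end{theorem}

Together, Corollary~\ref{pgcor} and Theorem~\ref{odd} cover all non-prime finite fields except the fields $\GF(p^t)$ where $p<t$ are primes and $t\ge5$.

All these classes lie in the exponential case of the Growth Rate Theorem \cite{GKW}. Geelen and Nelson extended Nelson's formula to base-$q$ exponentially dense classes omitting $U_{2,q^2+q+1}$ \cite{GN1}. They later proved that, in any exponentially dense class, the extremal matroids of large rank are projections of projective geometries \cite{GN2}. For classes given by finite fields and finitely many excluded minors, they showed that the threshold is computable, by an argument that uses the density Hales--Jewett theorem. We know of no earlier bound on the threshold that is linear in $m$, or that is independent of $q$. Over prime fields the growth rate is quadratic when a projective geometry is excluded; Nelson and Walsh \cite{NW} determined it for large ranks, subject to a structural hypothesis of Geelen, Gerards and Whittle.

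Our proof has two main parts. The first shows that a matroid with somewhat more than $|\bF|^{(r+m)/2}$ points has a $\PG(m-1,\bF)$-minor, which is found by contracting a random subspace. The second shows that a matroid in which all short sequences of contractions lose many points is a dense subset of a linear set over a subfield. We contract points until one of the two parts applies.

We do not compute the additive constants, and when $m-k$ is unbounded there is a lower-order gap in Theorem~\ref{sharp}. For prime $q$ the gap is $o(m-k)+O(1)$. For other $q$ it is at most $\log_q m$ plus a constant depending on $\sigma_q$, and we expect the lower bound to be correct.

\begin{conjecture}
If $q$ is not prime, then the lower bound in Theorem~\ref{sharp} is tight up to an additive constant depending only on $\sigma_q$.
\end{conjecture}

\section{Preliminaries}

Our matroid terminology is that of \cite{O}. Throughout, $\bF$ is a finite field of order $Q$, and $V$ is a finite-dimensional $\bF$-space. A \emph{point} is a one-dimensional subspace, $P(V)$ is the set of points, and each $N\subseteq P(V)$ is regarded as a simple matroid. For a subspace $W$, let $N/W\subseteq P(V/W)$ be the set of images of the points of $N$ outside $W$. If $W$ is spanned by points of $N$, then we call it \emph{$N$-spanned}; in this case $N/W$ is a minor of $N$.

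For $B\subseteq V$, let $L(B)$ be the set of points spanned by nonzero vectors of $B$. If $K$ is a subfield of $\bF$ and $U$ is a $K$-subspace of $V$, then $L(U)$ is a \emph{linear set}. We write $K'U$ for the span of $U$ over a field $K'\supseteq K$. The \emph{rank} and \emph{excess} of $U$ are
\[r(U)=\dim_{\bF}\bF U,\qquad e(U)=\dim_K U-r(U).\]
The \emph{weight} of a point $P$ is $\dim_K(P\cap U)$. We say that $N$ is \emph{$(K,c)$-linear} if $N\subseteq L(U)$ for some $K$-subspace $U$ with $|U|\le Q^c|N|$. By taking preimages, we see that if $N/W$ is $(K,c)$-linear, then $N$ is $(K,c+\dim W)$-linear.

\begin{lemma}\label{span}
If $U$ is a $K$-subspace of $V$, and $a\in\bF^*$ has degree $d$ over $K$, then
\[\frac{|K(a)U|}{|U|}\le\left(\frac{|U|}{|U\cap a^{-1}U|}\right)^{d-1}.\]
\end{lemma}
\begin{proof}
We have $K(a)U=U+aU+\dots+a^{d-1}U$. Adding the summand $a^iU$ multiplies the size by at most $|a^iU|/|a^iU\cap a^{i-1}U|$.
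\end{proof}

The next statement combines the Balog--Szemer\'edi theorem with Ruzsa's theorem \cite{R} on sets of small doubling; see \cite[Chapters 2 and 5]{TV}.

\begin{theorem}\label{bsr}
For each prime $p$ and $\varepsilon>0$ there is a constant $c$ such that the following holds. If $A$ is a nonempty finite subset of a $\GF(p)$-space, and $v+w\in A$ for at least $\varepsilon|A|^2$ pairs $(v,w)\in A^2$, then some subspace $U$ satisfies $|U|\le c|A|$ and $|A\cap U|\ge|A|/c$.
\end{theorem}

A polynomial $f$ has \emph{multiplicity} at least $a$ at a point if its Hasse derivatives $f^{(i)}$ of order $|i|<a$ all vanish there. Passing to $f^{(i)}$ lowers multiplicities by at most $|i|$, and affine substitutions do not lower them. These facts and the next lemma are in \cite{DKSS}.

\begin{lemma}\label{sz}
The multiplicities of a nonzero polynomial $f\in\bF[x_1,\dots,x_n]$ at the points of $\bF^n$ sum to at most $Q^{n-1}\deg f$.
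\end{lemma}

The following theorem of Csajb\'ok, Marino and Pepe \cite{CMP} is used only for Theorem~\ref{odd}.

\begin{theorem}\label{cmp}
Let $\bF=\GF(q^t)$ with $t\le q$, and let $U$ be a nonzero $\GF(q)$-subspace of $V$ with no point of weight one. Then $L(U)=L(\GF(q^d)U)$ for some divisor $d>1$ of $t$.
\end{theorem}

\section{The Extremal Matroids}

In this section $K=\GF(q)$ and $\bF=\GF(q^t)$. We begin by identifying the minors that a large excess provides.

\begin{lemma}\label{quadratic}
If $t=2$ and $U$ is a $K$-subspace of rank $r$ and excess $e$, then $L(U)\cong\PG^{(e)}(r-1,q)$. In particular, $L(U)$ has a $\PG^{(k)}(m-1,q)$-restriction whenever $k\le e$ and $k\le m\le r$.
\end{lemma}
\begin{proof}
Let $\omega\in\bF-K$. Then $\bF U=U+\omega U$, and $U\cap\omega U$ is an $\bF$-subspace of $K$-dimension $2e$. A $K$-complement of this subspace in $U$ has dimension $r-e$, and it spans the $(r-e)$-dimensional $\bF$-space $\bF U/(U\cap\omega U)$. Hence $U=\bF^e\oplus K^{r-e}$ in a suitable basis.
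\end{proof}

\begin{lemma}\label{higher}
Let $t$ be an odd prime, with $t=3$ or $q\ge t$, and let $m\ge2$. If $U$ is a $K$-subspace with $r(U)\ge m$ and $e(U)\ge(t-1)(m-1)$, then $L(U)$ has a $\PG(m-1,Q)$-minor.
\end{lemma}
\begin{proof}
Contracting a point of weight one preserves the excess. So we may assume that $r(U)=m$ or that there is no such point. We show that $L(U)=P(\bF U)$. This holds whenever $U$ has $K$-codimension less than $t$ in $\bF U$, as is the case if $r(U)=m$.

Suppose that no point has weight one. If $q\ge t$, we apply Theorem~\ref{cmp}. If $t=3$, then $U$ is the union of $q+1$ subspaces $U\cap a^{-1}U$, one for each one-dimensional $K$-subspace of $\bF/K$. Since $q+1<q^2$, one of them has codimension at most $1$ in $U$. By Lemma~\ref{span}, $U$ has codimension at most $2$ in $\bF U$.
\end{proof}

The next two lemmas give matroids that are denser than $\PG^{(k)}(n-1,q)$ in small rank. In both, $t=2$ and $m\ge k+2\ge2$.

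\begin{lemma}\label{lower1}
If $m-k\ge4$ and $n=m+\lfloor(m-k-4)/(1-\sigma_q)\rfloor$, then some $N\subseteq P(\bF^n)$ with $|N|\ge q^{n+k}$ has no $\PG(m-1,q)$-minor.
\end{lemma}
\begin{proof}
Let $p=q^{\sigma_q}$. Take $N=L(\bF^{m-2}\oplus\GF(p)^{n-m+2})$ if $p>1$, and $N=\PG(m-2,Q)$ if $p=1$. In both cases $|N|\ge Q^{m-2}p^{n-m}\ge q^{n+k}$. If $p=1$, then $N$ has rank less than $m$.

Suppose that $p>1$ and that a contraction of $N$ contains a copy of $\PG(m-1,q)$. Some two points of this copy are independent modulo the image of $\bF^{m-2}\oplus0$. Their line gives a $U_{2,q+1}$-minor of the $\GF(p)$-representable matroid $N/(\bF^{m-2}\oplus0)$, contrary to $p<q$.
\end{proof}

\begin{lemma}\label{lower2}
If $m\ge q^{12}$ and $n=2m-k+\lfloor\log_q m\rfloor-7$, then some $N\subseteq P(\bF^n)$ with $|N|\ge q^{n+k}$ has no $\PG(m-1,q)$-minor.
\end{lemma}
\begin{proof}
Note that $Q^{n-m}\ge m$ and $n\le3m$. Put each point into $N$ independently with probability $\rho=\frac{m}{10}Q^{m-n}\le\frac1{10}$. By Chebyshev's inequality, $|N|\ge\frac m{20}Q^{m-1}\ge q^{n+k}$ with probability greater than $\frac12$.

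Each $\bF$-representation of $\PG(m-1,q)$ is projectively equivalent to one over $K$, by \cite[Theorem 3.4]{N}. So a $\PG(m-1,q)$-minor gives a linear surjection $\bF^n\to\bF^m$ under which every point of $L(K^m)$ has a preimage in $N$. For a fixed surjection, these points fail to have a preimage independently, each with probability $(1-\rho)^{Q^{n-m}}\ge2^{-m/5}$. Thus the minor exists with probability at most
\[Q^{nm}\exp(-2^{-m/5}q^{m-1})\le q^{6m^2}\exp(-q^{m/2})<\tfrac12.\qedhere\]
\end{proof}

All our upper bounds follow from the next theorem, whose proof occupies Sections~\ref{s:pg} to~\ref{s:red}. Observe that $\kappa=1$ when $t=2$.

\begin{theorem}\label{tech}
For each integer $t\ge2$ and each $\sigma\in(0,1)$ there is a constant $c_{\ref{tech}}(t,\sigma)$ such that the following holds, where $\kappa=\frac{(t-1)^2(t-2\sigma)}{t(1-\sigma)}$. Let $\bF=\GF(q^t)$, and suppose that every subfield other than $\bF$ and $\GF(q)$ has order at most $q^\sigma$. Let $m\ge2$ and $0\le k<(t-1)m$ be integers, and let
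\[r\ge m+\frac{(t-1)m-k}{1-\sigma}+\kappa\log_q m+c_{\ref{tech}}(t,\sigma).\]
If $N\subseteq P(\bF^r)$ and $|N|\ge\frac34\cdot\frac{q^{r+k}}{q-1}$, then either
\begin{enumerate}[(i)]
\item $N\subseteq L(U)$ for a $\GF(q)$-subspace $U$ of rank $r$ and excess $k$, or
\item $N$ has a minor isomorphic to $L(U)$, for a $\GF(q)$-subspace $U$ with $r(U)\ge m$ and $e(U)\ge k+1$.
\end{enumerate}
\end{theorem}

Since $\bF^m$ has excess $(t-1)m$, a $\PG(m-1,Q)$-minor gives outcome (ii).

\section{Finding Projective Geometries}\label{s:pg}

In this section $\bF$ is arbitrary. We look for a subspace $W$ that is $N$-spanned and for which $N/W$ is a whole projective space. The second requirement is a Kakeya problem. The following lemma is a variant of a theorem of Kopparty, Lev, Saraf and Sudan \cite[Theorem 1]{KLSS}, and we use their argument.

\begin{lemma}\label{kakeya}
Let $A\subseteq\bF^n$ and $0\le m<n$. If $A+W\ne\bF^n$ for at least a quarter of the subspaces $W$ of codimension $m$, then $|A|\le8nQ^{m+1}$.
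\end{lemma}
\begin{proof}
Call these subspaces \emph{bad}. Let $j=n-m$, $\rho=|A|Q^{-n}$ and $\beta=\rho/(2n)$. We may assume that $\rho>0$, so $(1-\beta)^n>1-\rho$. For a large integer $a$, counting coefficients gives a nonzero polynomial $f$, of degree $d\le(1-\beta)Qa$, with multiplicity at least $a$ at each point outside $A$. Let $f_0$ be its homogeneous part of degree $d$.

Let $w_1,\dots,w_j$ lie in a bad subspace $W$, and choose a coset $y+W$ that misses $A$. If $|i|<\beta a$, then the polynomial $f^{(i)}(y+\sum T_lw_l)$ has multiplicity greater than $(1-\beta)a\ge d/Q$ at each point of $\bF^j$. By Lemma~\ref{sz} it is zero, and so is its part of degree $d-|i|$, which is $f_0^{(i)}(\sum T_lw_l)$. Hence, if $\theta_1,\dots,\theta_j$ is a basis of $\GF(Q^j)$ over $\bF$, then $f_0$ has multiplicity at least $\beta a$ at $\sum\theta_lw_l$.

Choose $w_1,\dots,w_j\in\bF^n$ uniformly, and then choose uniformly a $j$-dimensional subspace containing them. By symmetry this subspace is uniformly distributed, so it is bad with probability at least $\frac14$. Thus $f_0$ has multiplicity at least $\beta a$ at a quarter of the points of $\GF(Q^j)^n$. Lemma~\ref{sz} gives $\frac14\beta aQ^j\le d\le Qa$, which rearranges to the stated bound.
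\end{proof}

To show that a random subspace is $N$-spanned, we take one hyperplane section at a time. For nonempty $N\subseteq P(V)$, let $\beta(N,V)$ be the largest proportion of $N$ lying in a hyperplane of $V$.

\begin{lemma}\label{section}
Let $\dim V=n\ge2$, let $N\subseteq P(V)$ be nonempty, and let $0<\eta\le\frac12$. With probability at least $1-4Q^{n+2}\eta^{-4}|N|^{-2}$, a uniformly random hyperplane $H$ satisfies
\[|N\cap P(H)|\ge(1-\eta)|N|/Q,\qquad\beta(N\cap P(H),H)\le\beta(N,V)+4\eta.\]
\end{lemma}
\begin{proof}
Let $p(G)$ be the proportion of $N$ in a subspace $G$, and let $\beta=\beta(N,V)$. Let $\Lambda$ be the set of hyperplanes $H$ with $|p(H)-1/Q|>\eta/Q$. A uniformly random linear functional $\xi$ vanishes on distinct points pairwise independently, so $p(\ker\xi)$ has mean $1/Q$ and variance at most $1/(Q|N|)$. Chebyshev's inequality gives $|\Lambda|\le2Q^n\eta^{-2}|N|^{-1}$.

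There are at least $Q^{n-1}$ hyperplanes, and at most $Q|\Lambda|^2$ of them lie in $\Lambda$ or in a pencil containing two members of $\Lambda$. It suffices to consider any other hyperplane $H$. We have $p(H)\ge(1-\eta)/Q$. If $G$ is a hyperplane of $H$, then at most one of the $Q+1$ hyperplanes $H'$ of $V$ containing $G$ is in $\Lambda$, so
\[1+Qp(G)=\sum_{H'\supset G}p(H')\le\beta+1+\eta.\]
Therefore $p(G)/p(H)\le(\beta+\eta)/(1-\eta)\le\beta+4\eta$.
\end{proof}

\begin{lemma}\label{cover}
Let $\dim V=r$ and $m\ge1$, and let $N\subseteq P(V)$ satisfy
\[|N|\ge Q^{40}\max\left(Q^{(r+m)/2},\,mQ^m\right).\]
Then there is a subspace $V_0$ such that $N_0=N\cap P(V_0)$ has at least $\frac9{10}|N|$ points, and at least half of the subspaces $W$ of codimension $m$ in $V_0$ are $N_0$-spanned and satisfy $N_0/W=P(V_0/W)$. In particular, $N$ has a $\PG(m-1,Q)$-minor.
\end{lemma}
\begin{proof}
Let $a=2^{-1/5}$, so $\sum_{i\ge0}a^i<8$. Start with $V$. Whenever the current subspace, of codimension $z$ say, has a hyperplane that misses less than a proportion $a^z/100$ of its points of $N$, pass to that hyperplane. We end with a subspace $V_0$, of some codimension $z$, for which $|N_0|\ge\frac9{10}|N|$ and $\beta(N_0,V_0)\le1-a^z/100$.

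For $0\le l<m$, let $V_{l+1}$ be a uniformly random hyperplane of $V_l$, let $N_{l+1}=N\cap P(V_{l+1})$, and apply Lemma~\ref{section} with $\eta_l=10^{-4}a^{z+m-l}$. If the earlier steps succeed, then $|N_l|\ge\frac12|N|Q^{-l}$, so step $l$ fails with probability at most
\[16Q^{r-z+l+2}\eta_l^{-4}|N|^{-2}\le16Q^{-78-(z+m-l)}\eta_l^{-4}\le10^{16}\,2^{-74}a^{z+m-l}.\]
These bounds sum to less than $\frac14$. If no step fails, then $\beta(N_m,V_m)<1$, because $4\sum\eta_l<a^z/100$. Hence at least three quarters of the subspaces $W$ are $N_0$-spanned.

Let $A$ be the set of vectors spanning points of $N_0$. Since $r\le m+2Q^{(r-m)/2}$, we have $8rQ^{m+1}\le24Q^{-39}|N|<|A|$. By Lemma~\ref{kakeya}, at least three quarters of the subspaces $W$ satisfy $A+W=V_0$, and hence $N_0/W=P(V_0/W)$.
\end{proof}

\section{Entropy}

In this section and the next, logarithms and entropies $\bH$ are taken to base $Q$. For distributions $\lambda,\nu$ on an $\bF$-space, $\lambda\pm\nu$ is the law of the sum or difference of independent samples, and a subgroup stands for its uniform distribution. Put
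\begin{align*}
d(\lambda,\nu)&=\bH(\lambda-\nu)-\tfrac12\bH(\lambda)-\tfrac12\bH(\nu),\\
\Delta(\lambda;\nu)&=\bH(\lambda+\nu)-\bH(\lambda).
\end{align*}
Both are nonnegative. We use Fano's inequality and the following standard facts; see \cite{T}.
\begin{enumerate}
\item[(E1)] If each of the random variables $S$ and $T$ determines $R$, then $\bH(S,T)+\bH(R)\le\bH(S)+\bH(T)$.
\item[(E2)] $\Delta(\lambda+\lambda';\nu)\le\Delta(\lambda;\nu)$. Consequently
\[\Delta(\lambda;\nu)\le\Delta(\lambda;\nu+\nu')\le\Delta(\lambda;\nu)+\min\left(\Delta(\lambda;\nu'),\Delta(\nu;\nu')\right).\]
\item[(E3)] If $Y$ is independent of $(X,Z)$, then $\bH(X-Z)\le\bH(X-Y)+\bH(Z-Y)-\bH(Y)$. In particular, $d$ satisfies the triangle inequality.
\end{enumerate}
If $R$ is a subgroup, then (E2) gives $\Delta(\lambda;R)\le\Delta(\lambda;-\nu)+\Delta(\nu;R)$, and therefore
\begin{equation}\label{lip}
|\Delta(\lambda;R)-\Delta(\nu;R)|\le2d(\lambda,\nu).
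\end{equation}

The first lemma is a form of Tao's entropy version of the Balog--Szemer\'edi--Gowers theorem \cite{T}.

\begin{lemma}\label{ebsg}
Let $(\alpha,\beta)$ be a random element of $\bF^2$ such that any two of $\alpha$, $\beta$ and $\alpha-\beta$ have mutual information at most $\delta$. Let $\nu_1$ be the conditional law of $\alpha$ given $\beta$, and let $\nu_2$ be that of $\beta$ given $\alpha$. Then $\bE\,d(\nu_1,\nu_2)=O(\delta)$, with an absolute implied constant.
\end{lemma}
\begin{proof}
Let $h=\frac12\bH(\alpha,\beta)$. Any two of $\alpha,\beta,\alpha-\beta$ determine $(\alpha,\beta)$. So each has entropy $h+O(\delta)$, both unconditionally and given another one. Given $(\alpha,\beta)$, sample $\alpha'$ from $\nu_1$ and $\beta'$ from $\nu_2$ independently. Then $(\alpha',\beta)$ and $(\alpha,\beta')$ are distributed as $(\alpha,\beta)$, and both $(\alpha,\alpha',\beta)$ and $(\alpha,\alpha',\beta')$ have entropy at least $3h-O(\delta)$.

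Applying (E1) to $(\alpha,\alpha')$ and $(\alpha-\beta,\alpha'-\beta)$ gives $\bH(\alpha'-\alpha)\le h+O(\delta)$. Applying it to $(\alpha',\beta')$ and $(\alpha'-\alpha,\alpha-\beta')$ then gives $\bH(\alpha'-\beta')\le h+O(\delta)$. The lemma follows, since
\[\bE\,d(\nu_1,\nu_2)=\bH(\alpha'-\beta'\mid\alpha,\beta)-\tfrac12\bH(\alpha\mid\beta)-\tfrac12\bH(\beta\mid\alpha).\qedhere\]
\end{proof}

The second lemma produces a subfield. Its use of quotients of differences comes from proofs of the sum-product theorem \cite{BKT,GK}.

\begin{lemma}\label{sumprod}
For each $\gamma\in(0,1)$ there is a constant $c$ such that the following holds when $Q\ge c$ and $\delta\le1/c$. If $\nu$ is a distribution on $\bF$ with $\bH(\nu)\ge\gamma$, and $d(\nu,a\nu)\le\delta$ for at least $Q^\gamma$ elements $a\in\bF^*$, then $\Delta(\nu;Ku)\le c\delta$ for some $u\in\bF^*$ and some subfield $K$ with $|K|\ge Q^\gamma$.
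\end{lemma}
\begin{proof}
Implied constants depend only on $\gamma$. Let $h=\bH(\nu)$ and $\psi(a)=\Delta(\nu;-a\nu)$, so $\psi(0)=0$ and $\psi(a)=d(\nu,a\nu)$ for $a\ne0$. We have $\psi(a^{-1})=\psi(a)$, and the triangle inequality gives $\psi(ab)\le\psi(a)+\psi(b)$. In particular $\psi(1)\le2\delta$. By (E2), $\psi(-1)\le\Delta(\nu;-\nu-\nu)\le2\psi(1)$. If $Y,Y',Y''$ are independent samples of $\nu$, then (E3) gives
\[\bH(Y-(a+b)Y')\le\bH(Y-aY'-Y'')+\bH(bY'-Y'')-h,\]
so $\psi(a+b)\le\psi(a)+\psi(b)+\psi(1)$. Let $S$ consist of $0$, $1$ and the elements in the hypothesis. We have shown that $\psi=O(\delta)$ on each element obtained from $S$ by $O(1)$ field operations.

Let $T\supseteq S$ be the set of quotients $(s_1-s_2)/(s_3-s_4)$ with $s_i\in S$ and $s_3\ne s_4$. If $T$ is not a field, then some sum or product $\xi$ of two of its elements lies outside $T$. In that case $|S+\xi S|=|S|^2$, and we replace $S$ by $S+\xi S$. This can happen at most $\log_2(1/\gamma)$ times. We thus obtain a subfield $K$, with $|K|\ge Q^\gamma$, on which $\psi=O(\delta)$.

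Let $a$ be uniform in $K$ and let $Y_1,Y_3$ have law $\nu$, all three being independent. Let $(Y_2,Y_4)$ be a conditionally independent copy of $(Y_1,Y_3)$ given $a$ and $Y_1-aY_3$. Put $u=Y_3-Y_4$, so that $au=Y_1-Y_2$. Every $Y_i$ has law $\nu$, so (E3) gives $\bH(u)\le h+O(\delta)$. On the other hand,
\[\bH(u\mid a)\ge\bH(Y_3\mid a,Y_1-aY_3)=h-\bE\,\psi(a)\ge h-O(\delta).\]
Hence $\bH(a\mid u)\ge\log|K|-O(\delta)$. Since $\bH(u)\le\log2+\Pr(u\ne0)$, we also have $\Pr(u\ne0)\ge\gamma/2$ if $c$ is large.

With $Y,Y'$ further independent samples of $\nu$, (E3) and (E2) give
\[\bH(Y+au)\le\bH(Y+Y_1-Y')+\bH(Y_2-Y')-h\le h+O(\delta).\]
So there is a nonzero value of $u$ for which the conditional law $\lambda$ of $au$ satisfies both $\Delta(\nu;\lambda)=O(\delta)$ and $\Delta(\lambda;Ku)=\log|K|-\bH(\lambda)=O(\delta)$. By (E2), $\Delta(\nu;Ku)=O(\delta)$.
\end{proof}

\section{Exploiting Long Lines}

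We now describe the matroids that lose many points under contraction. For a fixed field this is a short deduction from Theorem~\ref{bsr}; the entropy argument makes the constant independent of the field. Its comparison of conditional measures in different directions is in the spirit of Einsiedler and Katok \cite{EK}.

\begin{theorem}\label{structure}
For each $\gamma\in(0,1)$ there is a positive integer $c=c_{\ref{structure}}(\gamma)$ such that the following holds over every finite field. Let $N\subseteq P(V)$ with $|N|\ge Q^c$. If $|N/W|\le Q^{-\gamma\dim W}|N|$ for every $N$-spanned subspace $W$ of dimension at most $c$, then $N$ is $(K,c)$-linear for some subfield $K$ with $[\bF:K]\le c$.
\end{theorem}
\begin{proof}
Suppose that there is a counterexample for every $c$. Asymptotic notation refers to $c\to\infty$, along a subsequence on which $Q$ is constant or $Q\to\infty$. Let $A$ be the set of vectors spanning points of $N$. It suffices to find a subfield $K$ and a $K$-subspace $U$ with
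\begin{equation}\label{goal}
[\bF:K]=O(1),\quad|U|\le Q^{o(c)}|N|,\quad|N\cap L(U)|=\Omega(|N|).
\end{equation}
To see this, put $W_0=0$. While some point $P\in N$ lies outside $L(U+W_i)$, put $W_{i+1}=W_i+P$. Inductively $\dim W_i=i$ and $U\cap W_i=0$. So $U$ embeds in $V/W_i$, and $|N/W_i|=\Omega(|N|/Q)$. The hypothesis forces the process to stop at some $i=O(1)$. Then $N\subseteq L(U+W_i)$, so $N$ is not a counterexample when $c$ is large.

Each point of $N$ lies on at most $Q^{-\gamma}|N|$ lines of $N$. If $Q$ is constant, it follows that $\Omega(|N|^2)$ pairs of points are collinear with a third point. Theorem~\ref{bsr}, applied to $A$, then gives \eqref{goal} with $K$ the prime field. From now on we assume that $Q\to\infty$.

Let $X_0$ be uniform in $A$. For a subspace $W$ and points $P,P'$, put $\phi(W)=\bH(X_0\mid X_0+W)$ and
\[I_W(P,P')=\phi(W+P+P')-\phi(W+P)-\phi(W+P')+\phi(W).\]
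Adding a point to $W$ increases $\phi$ by a number in $[0,1]$, so $|I_W|\le1$. Let $g_i$ be the expected value of $\phi$ on the span of $i$ independent uniform points of $N$, and let $J=\lfloor\sqrt c\rfloor$. The sum $\sum_{i<J}(g_{i+2}-2g_{i+1}+g_i)$ telescopes, and is at most $1$. We can therefore fix $W$, with $\dim W\le J$, such that the mean of $I_W$ on $N^2$ is at most $1/J$.

Call a line of $N$ \emph{good} if it has at least $Q^{\gamma/2}+2$ points and its span meets $W$ trivially. The number of ordered pairs in $N^2$ that do not span a good line is $O(Q^{-\gamma/2}|N|^2+Q^{J+1}|N|)=o(|N|^2)$. Choose $(P_1,P_2)$ uniformly among the pairs spanning good lines, and then choose $P_3$ uniformly among the other points of $N$ on that line. For $i\ne j$, the pair $(P_i,P_j)$ has the same law as $(P_1,P_2)$. Let $v$ be a uniform nonzero vector of $P_1$, and let $w$ be the vector of $P_2$ with $v+w\in P_3$. We use the same letters for their images in $V/W$.

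Take $X_0$ independent of these choices. Let $X$ be its image in $V/W$, and let $\mu$ be the law of $X$. For $x$ in the support of $\mu$ and nonzero $y\in V/W$, let $\nu_{x,y}$ be the distribution on $\bF$ in which the probability of $a$ is proportional to $\mu(x+ay)$.

\begin{claim}\label{c1}
$\bE\,d(\nu_{X,v},\nu_{X,w})=o(1)$.
\end{claim}
\begin{proof}[Proof of claim]
Given $v$ and $w$, choose a representative of each coset of $\bF v+\bF w$ in $V/W$, and write $X=x_0+\alpha v+\beta w$ with $x_0$ a representative. Then $I_W(P_1,P_2)$, $I_W(P_1,P_3)$ and $I_W(P_2,P_3)$ are the mutual informations, conditional on $x_0$, of the three pairs from $\alpha,\beta,\alpha-\beta$. In particular they are nonnegative. By the choice of $W$, each has mean $o(1)$. Apply Lemma~\ref{ebsg} for each value of $x_0$, with $\delta$ the sum of the three mutual informations, and take the average.
\end{proof}

\begin{claim}\label{c2}
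With probability $1-o(1)$ over $(X,v)$, there are a subfield $K$ with $|K|\ge Q^{\gamma/3}$ and an element $u\in\bF^*$ such that $\Delta(\nu_{X,v};Ku)=o(1)$.
\end{claim}
\begin{proof}[Proof of claim]
We check the hypotheses of Lemma~\ref{sumprod} for $\nu=\nu_{X,v}$ and $\gamma/3$. Up to translation, $\nu$ is the conditional law of $X$ given $X+\bF v$. Conditioning further on $X_0+\bF v$ makes $X$ uniform on a set of size $|A\cap(X_0+\bF v)|$. This size is at least $Q^{\gamma/2}$ when $X_0$ and $v$ span a good line, which happens with probability $1-o(1)$. By concavity of entropy and Markov's inequality, $\bH(\nu)\ge\gamma/3$ with probability $1-o(1)$.

Given $v$ and $P_2$, the vector $w$ is uniform on a set of at least $Q^{\gamma/2}$ vectors of $P_2$. By \ref{c1} and Markov's inequality, with probability $1-o(1)$ over $(X,v)$ there is a choice of $P_2$ for which half of these vectors satisfy $d(\nu,\nu_{X,w})=o(1)$. If $w$ and $a^{-1}w$ are two such vectors, then $\nu_{X,a^{-1}w}=a\nu_{X,w}$, and so
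\[d(\nu,a\nu)\le d(\nu,a\nu_{X,w})+d(a\nu_{X,w},a\nu)=o(1).\]
This holds for at least $\frac12Q^{\gamma/2}\ge Q^{\gamma/3}$ values of $a$, as required.
\end{proof}

By Markov's inequality we can fix $v$ so that \ref{c1} and \ref{c2} hold conditionally on $v$, and so that $\bF v$ spans a good line with all but $o(|N|)$ points of $N$. Let $S\subseteq V/W$ be a smallest set with $\mu(S)\ge\frac12$; note that $|S|\le Q|N|$. At most $3/\gamma$ subfields can occur in \ref{c2}. Fix one of them, $K$, such that with probability $\Omega(1)$ we have $X\in S$ and \ref{c2} holds with this field. Then $[\bF:K]\le3/\gamma$.

\begin{claim}\label{c3}
There are a distribution $\lambda$ supported in $S$ and an element $u\in\bF^*$ such that $\bE_w\,\Delta(\lambda;Kuw)=o(1)$.
\end{claim}
\begin{proof}[Proof of claim]
Choose positive $\eta=o(1)$ so that the bound on $\Delta$ in \ref{c2} is at most $\eta$ and the expectation in \ref{c1} is $o(\eta)$. For a distribution $\nu$ on $\bF$, let $R_\tau(\nu)$ be the $K$-span of $\{u\in\bF:\Delta(\nu;Ku)\le\tau\}$. By (E2), $\Delta(\nu;R_\tau(\nu))\le[\bF:K]\tau$ for $\tau\ge0$. As $\tau$ increases, $R_\tau(\nu)$ increases, and it changes at most $[\bF:K]$ times. If $\delta=d(\nu,\nu')$, then \eqref{lip} gives
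\[R_{\tau-2\delta}(\nu)\subseteq R_\tau(\nu')\subseteq R_{\tau+2\delta}(\nu).\]
So the set of $\tau$ with $R_\tau(\nu)\ne R_\tau(\nu')$ has measure $O(\delta)$. By averaging, we can fix $\tau\in[\eta,2\eta]$ so that $R=R_\tau(\nu_{X,v})$ and $R'=R_\tau(\nu_{X,w})$ differ with probability $o(1)$.

Let the label $\ell$ record the subspace $R$ and whether $X\in S$. It is a function of $X$ alone, and takes $Q^{O(1)}$ values. Fix $w$ for the moment, let $p_w=\Pr_X(R\ne R')$, and let $\Pi$ be the coset $X+\bF w$. Since $\Pi$ determines $R'$, Fano's inequality gives $\bH(\ell\mid\Pi)\le O(p_w)+o(1)$.

Let $X'=X+aw$ and $X''=X+a'w$, where, given $X$, the scalars $a$ and $a'$ are uniform in $R$ and $R'$ respectively, and are equal if $R=R'$. Both $X'$ and $X''$ lie in $\Pi$, so
\begin{align*}
\bH(X'\mid\Pi)&\le\bH(X''\mid\Pi)+p_w+\log2\\
&\le\bH(X\mid\Pi)+[\bF:K]\tau+p_w+\log2.
\end{align*}
Writing $\mu_\ell$ for the law of $X$ given $\ell$, we obtain
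\begin{align*}
\bE_\ell\,\Delta(\mu_\ell;Rw)&=\bH(X'\mid\Pi,\ell)-\bH(X\mid\Pi,\ell)\\
&\le\bH(X'\mid\Pi)-\bH(X\mid\Pi)+\bH(\ell\mid\Pi)\le O(p_w)+o(1).
\end{align*}
The mean of the right side over $w$ is $o(1)$. The labels with $X\in S$ and $R\ne0$ have total probability $\Omega(1)$, so one of them satisfies $\bE_w\,\Delta(\mu_\ell;Rw)=o(1)$. Take $\lambda=\mu_\ell$ and any nonzero $u\in R$.
\end{proof}

By \ref{c3}, there is $\varepsilon=o(1)$ such that the set
\[D=\{y\in V/W:\Delta(\lambda;Ky)\le\varepsilon\}\]
contains $uw$ with probability $1-o(1)$. Thus all but $o(|N|)$ points of $N$ contain a nonzero vector whose image is in $D$. In particular, the set of $\bF$-multiples of elements of $D$ has $\mu$-measure at least $\frac12$, and so $|S|\le Q|D|$. Note that $D$ is closed under multiplication by $K$. Let $iD$ denote its $i$-fold sumset.

\begin{claim}\label{c4}
For each fixed $i$, we have $|iD|\le Q^2|S|$ when $c$ is large.
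\end{claim}
\begin{proof}[Proof of claim]
Let $Z$ have law $\lambda$, and let $0\ne y\in iD$. By (E2),
\[\log|K|-\bH(Z\mid Z+Ky)=\Delta(\lambda;Ky)\le i\varepsilon\le\tfrac12\log|K|.\]
So, with probability at least $\frac12$, the coset $Z+Ky$ contains a second element of $S$. Hence there is $z\in S$ such that at least half of these vectors $y$ are $K$-multiples of elements of $S-z$. This gives $|iD|\le2|K||S|+1$.
\end{proof}

Therefore $|iD|\le Q^3|D|$ for each fixed $i$. It follows that, for some $j\le3[\bF:K]$, the set $E=4^jD$ satisfies $|4E|<|K||E|$. If $0\ne y\in3E$, then the map $(x,a)\mapsto x+ay$ from $E\times K$ to $4E$ is not injective, so $y\in2E$. Thus $3E=2E$, and $2E$ is a $K$-subspace containing $D$. By \ref{c4}, its preimage $U$ in $V$ has size at most $Q^{J+3}|N|$, and $L(U)$ contains all but $o(|N|)$ points of $N$. This proves \eqref{goal}.
\end{proof}

\section{The Linear Case}

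We next prove Theorem~\ref{tech} for dense subsets of linear sets, by applying Lemma~\ref{cover} over the subfield. As in \cite{N}, excess is gained by contracting a point that lies outside a linear set.

\begin{lemma}\label{linear}
For all integers $t\ge2$ and $c\ge0$ there is a constant $C=c_{\ref{linear}}(t,c)$ such that the following holds. Let $K=\GF(q)$ be a maximal subfield of $\bF=\GF(q^t)$, and let $m\ge2$ and $0\le k<(t-1)m$. If $N\subseteq P(\bF^r)$ is $(K,c)$-linear and
\[|N|\ge\max\left(\frac34\cdot\frac{q^{r+k}}{q-1},\ m^{(t-1)^2}Q^{m+C}\right),\]
then outcome (i) or (ii) of Theorem~\ref{tech} holds.
\end{lemma}
\begin{proof}
Let $U_0$ be a $K$-subspace with $N\subseteq L(U_0)$ and $|U_0|=q^h\le Q^c|N|$. Put $s=(t-1)^2$ and $j=\lceil\log_q h\rceil+2tc+80$. We have $h=tm+s\log_q m+y$ for some $y\ge tC$, and so $\log_q h\le\log_q m+\log_2(t+s+y)$. Hence we can choose $C\ge42$, depending only on $t$ and $c$, so that
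\begin{equation}\label{hbig}
h\ge tm+sj+2t(c+43).
\end{equation}

For each $P\in N$ choose a one-dimensional $K$-subspace of $P\cap U_0$, and let $\widetilde N$ be the resulting set of $K$-points. Since $|\widetilde N|\ge q^{h-tc}\ge q^{40}\max(q^{h-j/2},hq^{h-j})$, Lemma~\ref{cover} applies over $K$, with $h$ and $h-j$ in place of $r$ and $m$. It gives a $K$-subspace $U\subseteq U_0$ containing at least $\frac9{10}|N|$ members of $\widetilde N$. Let $B$ be the union of these members. At least half of the $K$-subspaces $Y$ of codimension $h-j$ in $U$ are spanned by vectors of $B$ and satisfy $B+Y=U$; call these subspaces \emph{covering}. Let $i\le j$ be their dimension.

We have $|U|>\frac{27}{40}q^{r+k}$, so $\dim_KU\ge r+k$. Suppose that $e(U)\le k$. Then $U$ has rank $r$ and excess $k$. If $N\subseteq L(U)$, then (i) holds. Otherwise contract a point of $N-L(U)$, and replace $U$ and $B$ by their images. The quotient map is injective on $U$, and the excess becomes $k+1$. We may thus assume that $e(U)\ge k+1$, and that $N'=L(B)$ is a minor of $N$ with $|N'|\ge Q^{-2}|N|$.

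Suppose first that $|\bF U|\le4^{t-1}q^{sj}|U|$. By \eqref{hbig},
\[Q^{r(U)+m}\le Q^2q^{sj+h+tm}\le Q^{-2c-84}q^{2h}\le Q^{-80}|N'|^2.\]
Also $|N'|\ge mQ^{m+40}$. Lemma~\ref{cover}, applied in $\bF U$, gives a $\PG(m-1,Q)$-minor, so (ii) holds.

We may now assume that $|\bF U|>4^{t-1}q^{sj}|U|$. Each $a\in\bF-K$ generates $\bF$ over $K$, so Lemma~\ref{span} gives $|U\cap a^{-1}U|<\frac14q^{-(t-1)j}|U|$. Choose $y_1,\dots,y_i\in U$ uniformly and independently. If $(a_1,\dots,a_i)\in\bF^i-K^i$, then $\sum a_ly_l\in U$ with probability less than $\frac14q^{-(t-1)j}$; this follows by conditioning on all the vectors except one whose coefficient is outside $K$. The event depends only on the class of $(a_1,\dots,a_i)$ modulo $K^i$, and there are $q^{(t-1)i}$ classes. So, with probability at least $\frac34$,
\begin{equation}\label{generic}
\textstyle\sum a_ly_l\in U\quad\text{only if}\quad(a_1,\dots,a_i)\in K^i.
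\end{equation}
Since $h-j\ge tm\ge4$, the vectors $y_l$ are $K$-independent with probability at least $\frac{15}{16}$. They therefore form a basis of a covering subspace with probability at least $\frac{15}{32}$. Hence some covering subspace $Y$ has a basis satisfying \eqref{generic}.

For this $Y$ we have $\bF Y\cap U=Y$ and $\dim_{\bF}\bF Y=i$. The image $U'$ of $U$ modulo $\bF Y$ thus has excess $e(U)$ and rank $r(U)-i$. This rank is at least $m$, because
\[t\,r(U)>sj+\dim_KU=sj+(h-j)+i\ge tm+ti.\]
As $Y$ is covering, $\bF Y$ is $N'$-spanned and $N'/\bF Y=L(U')$. So (ii) holds.
\end{proof}

\section{The Reduction}\label{s:red}

The next lemma shows that we can contract points at a cost of $q^\sigma$ each, with a bounded overhead, until we reach the linear case.

\begin{lemma}\label{reduce}
For each $t\ge2$ and $\sigma\in(0,1)$ there is an integer $c=c_{\ref{reduce}}(t,\sigma)$ such that the following holds. Let $\bF$ be as in Theorem~\ref{tech}, let $b\ge0$ be an integer, and let $N\subseteq P(V)$ with $|N|\ge Q^cq^{\sigma b}$. Then there is an $N$-spanned subspace $W$, of dimension $d\le b$, such that $|N/W|\ge Q^{-c}q^{-\sigma d}|N|$, and either $d=b$ or $N/W$ is $(\GF(q),c)$-linear.
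\end{lemma}
\begin{proof}
Let $c_0=c_{\ref{structure}}(\sigma/t)$; we will take $c>c_0$. Among the $N$-spanned subspaces of dimension at most $b$, choose $W$ to maximise $|N/W|q^{\sigma\dim W}$. Then $N_0=N/W$ satisfies $|N_0|\ge q^{-\sigma\dim W}|N|\ge Q^c$. If $\dim W>b-c_0$, contract further points until the dimension is $b$. At least $(|N_0|-Q^{c_0})Q^{-c_0}\ge Q^{-c_0-1}|N_0|$ points remain, and the lemma holds.

Otherwise, the choice of $W$ shows that Theorem~\ref{structure} applies to $N_0$. We obtain a subfield $K$ with $[\bF:K]\le c_0$, a $K$-subspace $U$ of $V/W$, and a set $B\subseteq U$ consisting of one nonzero vector from each point of $N_0$. These satisfy
\begin{equation}\label{inv}
L(B)\subseteq N/W\subseteq L(U),\qquad|B|\ge q^{-\sigma\dim W}|N|,
\end{equation}
and the ratio $\rho=|U|/|B|$ is at most $Q^{c_0}$. While $\dim W<b$ and $|K|\le q^\sigma$, perform one of the following steps. Both preserve \eqref{inv}.
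\begin{itemize}
\item If some point of $L(B)$ has weight one, then contract it, enlarging $W$ and replacing $U$ and $B$ by their images. This divides $|U|$ by $|K|$, and divides $|B|$ by at most $|K|$. So $\rho$ does not increase.
\item Otherwise, every vector of $B$ lies in $U\cap a^{-1}U$ for some $a\in\bF-K$. Choose such an $a$ with $|U\cap a^{-1}U|\ge|B|/Q$, and replace $K$ and $U$ by $K(a)$ and $K(a)U$. By Lemma~\ref{span}, the new ratio is at most $(Q\rho)^{c_0}$.
\end{itemize}
The second step occurs at most $c_0$ times. So we finish with $\rho\le Q^{c_1}$, where the integer $c_1\ge c_0$ depends only on $c_0$. At that stage $\dim W=b$ or $K\in\{\GF(q),\bF\}$. Since $|B|\ge Q$, we have $|N/W|\ge(|B|-1)/(Q-1)\ge|B|/Q$. The lemma holds with $c=c_1+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tech}]
Let $c=c_{\ref{reduce}}(t,\sigma)$, let $d_0=\lceil(tc+2)/(1-\sigma)\rceil$, and let $C=\max(40,c_{\ref{linear}}(t,c+d_0))$. Put
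\[D=(t-1)m-k,\qquad x=\left\lceil\tfrac{2(t-1)^2}{t}\log_q m\right\rceil,\qquad b=r-m-x.\]
We have $\kappa=\frac{2(t-1)^2}{t}\left(1+\frac{t/2-1}{1-\sigma}\right)$. So, if $c_{\ref{tech}}(t,\sigma)$ is large enough, the bound on $r$ gives
\[(1-\sigma)b\ge D+(t/2-1)x+t(c+C)+2.\]
Since $|N|\ge q^{r+k-2}=Q^mq^{x+b-D-2}$, it follows that
\begin{equation}\label{size}
Q^{-c}q^{-\sigma b}|N|\ge Q^{m+x/2+C}\ge m^{(t-1)^2}Q^{m+C}.
\end{equation}
Let $W$ and $d$ be given by Lemma~\ref{reduce}. Both $|N|$ and $|N/W|$ are at least the left side of \eqref{size}.

If $d=b$, then $N/W$ lies in a space of dimension $m+x$. By \eqref{size} and Lemma~\ref{cover}, it has a $\PG(m-1,Q)$-minor, and (ii) holds. We may therefore assume that $N/W$ is $(\GF(q),c)$-linear.

If $d\le d_0$, then $N$ is $(\GF(q),c+d_0)$-linear, and we apply Lemma~\ref{linear} to $N$. If $d>d_0$, then $|N/W|\ge Q^{-c}q^{-\sigma d}q^{r+k-2}\ge q^{r-d+k}$. So Lemma~\ref{linear} applies to $N/W$, with $r-d$ in place of $r$. The set $N/W$ is too large to satisfy (i), so it has the minor in (ii), and hence so does $N$.
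\end{proof}

\section{The Main Theorems}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{sharp}]
Let $\sigma\in(0,1)$ with $\sigma\ge\sigma_q$, and let
\[n\ge m+\frac{m-k}{1-\sigma}+\log_q m+c_{\ref{tech}}(2,\sigma).\]
Let $N\subseteq\PG(n-1,q^2)$ have no $\PG^{(k+1)}(m-1,q)$-minor, and suppose that $|N|\ge g_{q,k}(n)$. Since $n\ge k+2$,
\[g_{q,k}(n)\ge q^{2k}\,\frac{q^{n-k}-1}{q-1}\ge\frac34\cdot\frac{q^{n+k}}{q-1},\]
so Theorem~\ref{tech} applies with $t=2$. By Lemma~\ref{quadratic}, outcome (ii) is impossible, and outcome (i) makes $N$ a restriction of $\PG^{(k)}(n-1,q)$. Comparing sizes gives $N\cong\PG^{(k)}(n-1,q)$. This proves the upper bound in Theorem~\ref{sharp}, and the choice $\sigma=\frac23$ gives Theorem~\ref{main}.

For the lower bound, note that $g_{q,k}(n)<q^{n+k}$, and that $\PG^{(k+1)}(m-1,q)$ contains $\PG(m-1,q)$. Lemma~\ref{lower1} gives the first term of the maximum when $m-k\ge4$. For smaller $m-k$, that term follows from $n_0\ge k$ by increasing $C$. Lemma~\ref{lower2} gives the second term when $m\ge q^{12}$. For smaller $m$, it follows from the first term by increasing $C$ again.
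\end{proof}

Corollary~\ref{pgcor} is the case $m=k+2$, $\sigma=\frac23$ of Theorem~\ref{sharp}.

\begin{proof}[Proof of Theorem~\ref{odd}]
Let $\bF=\GF(q^t)$ and $K=\GF(q)$. Theorem~\ref{tech} applies with $\sigma=t/(t+1)$ and $k=s$. Since $(t-1)m-s=t$, it requires only $n\ge m+\kappa\log_q m+O_t(1)$. As $2s/(t-2)\ge2m-2$, we can choose $C_t\ge1$ so that this holds in both parts of the theorem.

Let $N\subseteq P(\bF^n)$ be in $\cM$, with $|N|\ge(q^{n+s}-1)/(q-1)$. Lemma~\ref{higher} rules out outcome (ii). So $N\subseteq L(U)$ for some $K$-subspace $U$ of dimension $n+s$. It follows that $|N|=(q^{n+s}-1)/(q-1)$, and that every point of $L(U)$ has weight one. Then $U\cap aU=0$ for $a\in\bF-K$, so $2(n+s)\le tn$. This proves the upper bound and the last assertion.

For the lower bound we use a standard example of a scattered subspace; see \cite{BL}. Let $U_0\subseteq\bF^n$ be the direct sum of $\lfloor n/2\rfloor$ copies of $\{(x,x^q):x\in\bF\}$ and, if $n$ is odd, one copy of $K$. If $u$ and $au$ are nonzero vectors of $U_0$, then a nonzero component of $u$ shows that $a^q=a$. So every point of $L(U_0)$ has weight one. The space $U_0$ has rank $n$ and dimension $n+(t-2)\lfloor n/2\rfloor\ge n+s$. Choose $U\subseteq U_0$ of rank $n$ and dimension $n+s$. Then $|L(U)|=(q^{n+s}-1)/(q-1)$.

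In any rank-$m$ contraction of $L(U)$, the image of $U$ has dimension at most $m+s=t(m-1)$, so it spans fewer than $Q^{m-1}$ points. Hence $L(U)\in\cM$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} A. Blokhuis, M. Lavrauw, Scattered spaces with respect to a spread in $\PG(n,q)$, Geom. Dedicata 81 (2000), 231--243.
\bibitem{BKT} J. Bourgain, N. Katz, T. Tao, A sum-product estimate in finite fields, and applications, Geom. Funct. Anal. 14 (2004), 27--57.
\bibitem{CMP} B. Csajb\'ok, G. Marino, V. Pepe, On the maximum field of linearity of linear sets, Bull. London Math. Soc. 56 (2024); arXiv:2306.07488.
\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf, M. Sudan, Extensions to the method of multiplicities, with applications to Kakeya sets and mergers, SIAM J. Comput. 42 (2013), 2305--2328.
\bibitem{EK} M. Einsiedler, A. Katok, Invariant measures on $G/\Gamma$ for split simple Lie groups, Comm. Pure Appl. Math. 56 (2003), 1184--1221.
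\bibitem{GKW} J. Geelen, J.P.S. Kung, G. Whittle, Growth rates of minor-closed classes of matroids, J. Combin. Theory Ser. B 99 (2009), 420--427.
\bibitem{GN1} J. Geelen, P. Nelson, On minor-closed classes of matroids with exponential growth rate, Adv. in Appl. Math. 50 (2013); arXiv:1110.6668.
\bibitem{GN2} J. Geelen, P. Nelson, The densest matroids in minor-closed classes with exponential growth rate, Trans. Amer. Math. Soc. 369 (2017); arXiv:1410.7676.
\bibitem{GK} A. Glibichuk, S. Konyagin, Additive properties of product sets in fields of prime order, in: Additive Combinatorics, CRM Proc. Lecture Notes 43, Amer. Math. Soc., 2007.
\bibitem{KLSS} S. Kopparty, V.F. Lev, S. Saraf, M. Sudan, Kakeya-type sets in finite vector spaces, J. Algebraic Combin. 34 (2011); arXiv:1003.3736.
\bibitem{N} P. Nelson, Growth rate functions of dense classes of representable matroids, J. Combin. Theory Ser. B 103 (2013). Statement numbers refer to arXiv:1105.4162.
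\bibitem{NW} P. Nelson, Z. Walsh, The extremal function for geometry minors of matroids over prime fields, arXiv:1703.03755.
\bibitem{O} J.G. Oxley, Matroid Theory, second edition, Oxford University Press, 2011.
\bibitem{R} I.Z. Ruzsa, An analog of Freiman's theorem in groups, Ast\'erisque 258 (1999), 323--326.
\bibitem{T} T. Tao, Sumset and inverse sumset theory for Shannon entropy, Combin. Probab. Comput. 19 (2010), 603--639.
\bibitem{TV} T. Tao, V. Vu, Additive Combinatorics, Cambridge University Press, 2006.
\end{thebibliography}
\end{document}
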